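\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\EE}{\mathscr{E}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\title{Lifting compactifications of orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zambakhidze asked whether, for a compact group $G$ and a $G$-space $X$, every
compactification of $X/G$ is the orbit space of a $G$-compactification of $X$.
We show that the answer is negative for every non-trivial $G$, even for
$\sigma$-compact $X$. For metrizable $X$ it is positive precisely when $G$ is
profinite, and for hereditarily Lindel\"of $X/G$ it is positive for every $G$.
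\end{abstract}

\maketitle

\section{Introduction}

Let a compact group $G$ act on a Tychonoff space $X$. By theorems of R.~Palais
\cite{pa} and J.~de Vries \cite{vr}, $X$ is a dense invariant subspace of some
compact $G$-space $Z$, and $Z/G$ is then a compactification of $X/G$.
L.~Zambakhidze asked whether every compactification $B$ of $X/G$ arises in this
way. If it does, we say that $X$ has the \emph{lifting property}. The question
appears among the open questions in M.~Megrelishvili's recent book
\cite[Question~4.44]{me}.

It is an instance of the problem of extending an action over an embedding of
its orbit space. S.~Ageev \cite{ag} studied this problem, under the names of
Zambakhidze and Smirnov, for embeddings in metrizable spaces. The closest
earlier work is that of Ageev and D.~Repov\v s \cite{ar}, whose extension
theorems for compact groups concern embeddings in hereditarily paracompact
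spaces. In Zambakhidze's question this is a hypothesis on $B$, and it fails for
many compactifications even of separable metrizable spaces.

Our main result puts no condition on $B$.

\medskip
\noindent{\bf Theorem~\ref{main}.} \emph{Let $G$ be a compact group.
\begin{itemize}
\item[i)] Every $G$-space with hereditarily Lindel\"of orbit space has the
lifting property.
\item[ii)] All metrizable $G$-spaces have the lifting property if and only if
$G$ is profinite. In that case so do all $G$-spaces with hereditarily
paracompact orbit space.
\item[iii)] If $G$ is non-trivial, then there are a $\sigma$-compact $G$-space
and a free $G$-space without the lifting property.
\end{itemize}}

The positive statements are proved in Section~\ref{pos} by gluing local
solutions. These are recognized through the principle that an isovariant map
which embeds the orbit space is itself an embedding; see G.~Bredon \cite{br}
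and A.~Feragen \cite[Section~4]{fe}. Isovariant maps are also used in
\cite{ar}. The main work is the negative half of ii). For this we construct, in
Section~\ref{neg}, a circle bundle over a dense metrizable subspace of a
compact space which extends over no neighborhood of that subspace. No axioms
beyond ZFC are used.

\section{Preliminaries}

All spaces are Tychonoff, $G$ is a compact Hausdorff group, and maps are
continuous. Representations are orthogonal and finite-dimensional. A $G$-map
$f$ is \emph{isovariant} if $G_{f(x)}=G_x$ for all $x$. For a locally compact
space $E$ we write $E^+=E\cup\{\infty\}$ for its one-point compactification,
with $\infty$ isolated if $E$ is compact.

Orbit maps are open and perfect. If the orbit space of $E$ is a subspace of $B$
and $R\subset B$, then $E_R$ denotes the part of $E$ over $R$. The part over a
dense subset of the orbit space is dense.

\begin{defn}[Lift]
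Let $B$ be a compactification of $Y=X/G$. A \emph{lift} of $X$ over $B$ is a
$G$-space $Z$ with orbit space $B$, together with an identification of $Z_Y$
with $X$ by a $G$-homeomorphism over $Y$.
\end{defn}

A lift is compact and contains $X$ densely, so it is exactly what Zambakhidze
asks for. We use the following standard facts; see \cite[Chapters~0--II]{br}.
\begin{itemize}
\item[(F1)] Every neighborhood of $1\in G$ contains a closed normal subgroup
$L$ such that $G/L$ is a Lie group. If $K\supset L$ is a closed subgroup, then
$G/K$ is isomorphic to an orbit in a representation.
\item[(F2)] A $G$-map from an orbit of a $G$-space to a representation extends
to a $G$-map on the whole space.
\item[(F3)] Define the \emph{size} of a compact Lie group as the pair
(dimension, number of components), ordered lexicographically. A proper closed
subgroup has smaller size.
\item[(F4)] If $G$ is a Lie group, then the isotropy groups near $x$ are
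conjugate to subgroups of $G_x$, and free $G$-spaces are locally trivial
principal bundles.
\end{itemize}
We also use repeatedly that local extensions of a map defined on a dense
subspace agree on the overlaps of their open domains.

The next lemma is the principle mentioned in the introduction; compare
\cite[Chapter~I, Exercise~10]{br} and \cite[Lemma~4.2]{fe}.

\begin{lem}\label{iso}
An isovariant $G$-map $f\colon E\to E'$ which induces a homeomorphism of orbit
spaces is a homeomorphism.
\end{lem}

\begin{proof}
The map $f$ is bijective on each orbit, hence bijective. Its composite with
$E'\to E'/G$ is perfect and $E'$ is Hausdorff, so $f$ is perfect.
\end{proof}

We shall need a fibrewise form of the one-point compactification.

\begin{lem}\label{fill}
Let $R\subset U$ be open subsets of a compact space $B$, let $Z$ and $P$ be
$G$-spaces with orbit spaces $R$ and $U$, and let $g\colon Z\to P$ be a $G$-map
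over $B$. Then
$$
Z\cup_gP=\{(g(z),z):z\in Z\}\cup(P_{U\setminus R}\times\{\infty\})
\subset P\times Z^+
$$
is a $G$-space with orbit space $U$, and its part over $R$ is $Z$.
\end{lem}

\begin{proof}
The graph of $g$ is closed in $P\times Z$. If $C\subset R$ is compact, then
$P_{\operatorname{int}C}\times(Z^+\setminus Z_C)$ misses $Z\cup_gP$. Hence
$Z\cup_gP$ is closed in $P\times Z^+$. Its projection to $U$ is therefore a
closed surjection, and the fibres are orbits.
\end{proof}

\section{Existence of lifts}\label{pos}

\begin{thm}\label{exist}
Let $B$ be a compactification of $Y=X/G$. Suppose that either
\begin{itemize}
\item[a)] $G$ is profinite and $Y$ is hereditarily paracompact, or
\item[b)] $Y$ is hereditarily Lindel\"of.
\end{itemize}
Then $X$ has a lift over $B$.
\end{thm}

These hypotheses are in force throughout the section. In case b) the space $Y$
is hereditarily paracompact too, and all its open sets are cozero sets.
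Closures are taken in $B$.

\begin{lem}\label{approx}
Let $E$ be a $G$-space whose orbit space is an open set $U\subset B$, let $M$
be an orbit in a representation $\V$, and let $f\colon E_Y\to M$ be a $G$-map.
In case {\rm a)}, $f$ extends to a $G$-map $E_R\to M$ for some open $R$ with
$U\cap Y\subset R\subset U$. In case {\rm b)}, for each continuous
$\varepsilon\colon U\cap Y\to(0,\infty)$ there are such an $R$ and a $G$-map
$F\colon E_R\to\V$ with $|F-f|<\varepsilon$ on $E_Y$.
\end{lem}

\begin{proof}
For $y\in U\cap Y$, use (F2) to find a $G$-map $F_y\colon E\to\V$ equal to $f$
over $y$. In case a) the orbit $M$ is finite. Over a small neighborhood of $y$,
the point of $M$ nearest to $F_y$ then defines an extension of $f$, and these
local extensions fit together.

In case b) choose a $\sigma$-compact open neighborhood $R_y\subset U$ of $y$
such that $|F_y-f|<\varepsilon$ over $R_y\cap Y$. Countably many $R_y$ cover
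$U\cap Y$. Their union $R$ is $\sigma$-compact, hence paracompact, and we
combine the corresponding $F_y$ by a partition of unity on $R$.
\end{proof}

For the next three lemmas fix a closed normal subgroup $N$ of $G$ which is a
Lie group, and a lift $W$ of the $G$-space $X/N$ over $B$. By density, $N$ acts
trivially on $W$.

A \emph{partial lift} over an open set $U\subset B$ is a $G$-space $Z$ with
orbit space $U$ and $Z_Y=X_U$, such that $X_U\to X/N$ extends to a $G$-map
$q\colon Z\to W$. Two partial lifts \emph{agree} over an open set $R$ if the
identity of $X_R$ extends to a homeomorphism between their parts over $R$. By
density such a homeomorphism is unique, equivariant and over $B$. Consequently
partial lifts which agree on overlaps can be glued.

\begin{defn}[Attaching]
Let $Z$ be a partial lift over $U$. An open subset $T$ of $Y$ \emph{can be
attached} to $Z$ if there is a partial lift $Z'$ over a set $U'$ with
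$$
U'\cap Y=(U\cap Y)\cup T,\qquad U'\setminus\overline T=U\setminus\overline T,
$$
which agrees with $Z$ over $U\setminus\overline T$. We call $T$
\emph{attachable} if each of its open subsets can be attached to every partial
lift.
\end{defn}

\begin{lem}\label{step}
Let $Z$ be a partial lift over $U$, let $T$ be open in $Y$, and let
$f\colon X_T\to M$ be a $G$-map to an orbit in a representation $\V$. If
$N_x=N_{f(x)}$ for all $x$ over $T\setminus U$, then $T$ can be attached to $Z$.
\end{lem}

\begin{proof}
We first find open sets $\Omega,R\subset B$ with $\Omega\cap Y=T$ and
$T\cap U\subset R\subset\Omega\cap U$, and $G$-maps
$$
h\colon W_\Omega\to M/N,\qquad f'\colon X_T\to M,\qquad F\colon Z_R\to M
$$
such that $f'(x)\in h(Nx)$, $F(z)\in h(q(z))$, and $F=f'$ over $T\cap U$. By
(F1) we may regard $M/N$ as an orbit in a representation. In case a), take
$f'=f$ and use Lemma~\ref{approx} to extend both the map $X_T/N\to M/N$ induced
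by $f$ and the map $f|X_{T\cap U}$. The relation $F(z)\in h(q(z))$ follows by
density.

Consider case b). The $N$-orbits $C\subset M$ are mutually congruent compact
submanifolds of $\V$. So there is $\delta>0$ such that any $v\in\V$ with
$\operatorname{dist}(v,C)<\delta$ has a unique nearest point $r(v,C)\in C$. The
map $r$ is continuous and equivariant. By Lemma~\ref{approx}, followed by the
nearest point retraction onto $M/N$, we obtain $\Omega$ and $h$ with
$\operatorname{dist}(f(x),h(Nx))<\delta$ on $X_T$. Put $f_1(x)=r(f(x),h(Nx))$.
Choose a continuous $\varepsilon\colon T\to[0,\delta)$ which is positive
exactly on $T\cap U$. Lemma~\ref{approx}, applied to $Z_{\Omega\cap U}$, gives
$F_1\colon Z_R\to\V$ with $|F_1-f_1|<\varepsilon$ over $T\cap U$. After
shrinking $R$ around $T\cap U$ we can define $F(z)=r(F_1(z),h(q(z)))$. Then
$|F-f_1|<2\varepsilon$ over $T\cap U$. Hence the function $f'$ which equals $F$
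over $T\cap U$ and $f_1$ over $T\setminus U$ is continuous.

Now let $P=\{(w,m)\in W_\Omega\times M:m\in h(w)\}$. Its orbit space is
$\Omega$, and $g=(q,F)$ maps $Z_R$ to $P$. Put $Z''=Z_R\cup_gP$ and define
$\iota\colon X_T\to Z''_Y$ by
$$
\iota(x)=\begin{cases}
((Nx,f'(x)),x)&\text{over }T\cap U,\\
((Nx,f'(x)),\infty)&\text{over }T\setminus U.
\end{cases}
$$
This is continuous, because a compact subset of $Z_R$ lies over a compact
subset of $R$. It is clearly isovariant over $T\cap U$. Let $x$ lie over
$T\setminus U$. The group $N_{f'(x)}$ contains $N_x$ and is conjugate to
$N_{f(x)}=N_x$, so it equals $N_x$ by (F3). If $a\in G$ fixes $\iota(x)$, then
$ax=nx$ for some $n\in N$. This $n$ fixes $f'(x)$, and so $ax=x$. By
Lemma~\ref{iso}, $\iota$ is a homeomorphism. Thus $Z''$ is a partial lift over
$\Omega$ which agrees with $Z$ over $R$.

Put $O=U\cap Y$. Since $O\cup T$ is normal, there are open sets $U_0\subset U$
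and $\Omega_0\subset\Omega$ which contain $O\setminus T$ and $T\setminus O$
respectively and have disjoint traces on $Y$. By density they are disjoint, and
$\Omega\subset\overline T$. The sets $U_0\cup R\cup(U\setminus\overline T)$ and
$\Omega_0\cup R$ therefore meet exactly in $R$. Glue $Z$ over the first to
$Z''$ over the second.
\end{proof}

\begin{lem}\label{union}
A union of attachable sets is attachable.
\end{lem}

\begin{proof}
Let $T$ be an open subset of the union, let $Z$ be a partial lift over $U$, and
put $O=U\cap Y$. As $O\cup T$ is paracompact, $T\setminus O$ is covered by a
family $(T_\xi)_{\xi<\mu}$ of attachable subsets of $T$ which is locally finite
in $O\cup T$. The points of $B$ at which this family is locally finite form an
open set $\Omega$ containing $O\cup T$ and $B\setminus\overline T$.

We define partial lifts $Z^\xi$, $\xi\le\mu$, over open subsets of $\Omega$.
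Let $Z^0=Z_{U\cap\Omega}$. To get $Z^{\xi+1}$, attach $T_\xi$ to $Z^\xi$ and
restrict to $\Omega$. This changes neither the domain nor the partial lift
inside an open set which misses $T_\xi$. Hence, below a limit ordinal
$\lambda$, both are eventually constant on some neighborhood of each point of
$\Omega$, and the eventual values glue to a partial lift $Z^\lambda$. The
domain of $Z^\mu$ meets $Y$ in $O\cup T$, and nothing has changed outside
$\overline T$.
\end{proof}

\begin{lem}\label{lie}
There is a partial lift over $B$.
\end{lem}

\begin{proof}
By Lemma~\ref{union} there is a largest attachable set $T_0$. Suppose that
$T_0\ne Y$, and choose $x$ over $Y\setminus T_0$ with $N_x$ of least size. As
$L$ runs over the subgroups in (F1), the groups $N\cap G_xL$ form a directed
family with intersection $N_x$. By (F3) one of them equals $N_x$. Realize the
corresponding $G/G_xL$ as an orbit $M$ in a representation. By (F2) and the
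nearest point retraction onto $M$, the map $Gx\to M$ extends to a $G$-map
$f\colon X_T\to M$, where $T$ is an open neighborhood in $Y$ of the orbit of $x$.

For $x'$ over $T\setminus T_0$ we have $N_{x'}\subset N_{f(x')}\cong N_x$, so
$N_{x'}=N_{f(x')}$ by minimality. Any open $T'\subset T$ can thus be attached
to any partial lift: first attach $T'\cap T_0$, then apply Lemma~\ref{step}. So
$T$ is attachable, a contradiction.

Attaching $Y$ to the empty partial lift gives a partial lift $Z$ over an open
set containing $Y$. Now take $Z\cup_qW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Consider, up to isomorphism, the pairs $(N,W)$ where $N$ is any closed normal
subgroup and $W$ is a lift of $X/N$ over $B$. They form a set, which contains
$(G,B)$. Put $(N,W)\le(N',W')$ if $N'\subset N$ and $X/N'\to X/N$ extends to a
map $W'\to W$. Given a chain $(N_\alpha,W_\alpha)$, let $N=\bigcap N_\alpha$
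and $W=\varprojlim W_\alpha$. By compactness $W/G=B$ and
$\bigcap G_xN_\alpha=G_xN$ for all $x$. So $X/N\to W_Y$ is isovariant, and
$(N,W)$ is an upper bound by Lemma~\ref{iso}.

Let $(N,W)$ be maximal. If $N\neq\{1\}$, choose $L$ as in (F1) with
$N'=N\cap L\ne N$. Then $N/N'$ is a Lie group, and Lemma~\ref{lie}, applied to
the action of $G/N'$ on $X/N'$, gives a larger pair. Hence $N=\{1\}$.
\end{proof}

\section{A circle bundle which does not extend}\label{neg}

\begin{thm}\label{bundle}
There are a compact space $B$, a dense metrizable subspace $Y\subset B$ and a
principal $S^1$-bundle $P$ over $Y$ which is not the restriction of a principal
$S^1$-bundle over any open neighborhood of $Y$ in $B$.
\end{thm}

The use of sequences with few limit coordinates, and of arguments by infinite
descent, is modelled on the examples in dimension theory of P.~Roy \cite{ro}
and J.~Kulesza \cite{ku}; see also M.~Levin \cite{le}. The final counting
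argument is of Kuratowski--Sierpi\'nski type. Related cocycles on punctured
products of compact spaces were studied by K.~Aoki \cite{ao}.

The bundle will come from an integer-valued function $w$ of three variables.
From an extension of the bundle we shall obtain a decomposition
$w=F_1+F_2+F_3$ in which $F_d$ depends only weakly on the $d$-th variable, and
this will be impossible.

\subsection{The space}
Let $\kappa_0=\aleph_0$, and let $\kappa_{n+1}$ be the successor cardinal of
$2^{\kappa_n}$. Put $\Gamma_n=\kappa_n\times\{0,1\}$ for $n=1,2,3$, and
$T_3=\Gamma_1\times\Gamma_2\times\Gamma_3$. Suppose that $n\ge3$ and that
$T_n\subset\Gamma_1\times\dots\times\Gamma_n$ has been defined. Its elements
are the \emph{nodes} of level $n$. A \emph{box} of level $n$ is a non-empty
product set $A=A(1)\times\dots\times A(n)$ contained in $T_n$. Put
$$
\Gamma_{n+1}=\kappa_{n+1}\times\{\text{boxes of level }n\},\qquad
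T_{n+1}=\{t\gamma:\gamma\in\Gamma_{n+1},\ t\in A_\gamma\}.
$$
Here $t\gamma$ denotes concatenation, and $A_\gamma$ is the second component of
$\gamma$. We call $\gamma$ a \emph{label} and $t\gamma$ a \emph{child} of $t$,
both of \emph{type} $A_\gamma$. Children of type $\{t\}$ are called
\emph{plain}. Note that $|T_n|=|\Gamma_n|=\kappa_n$.

A subset of $\Gamma_n$ is \emph{small} if its cardinality is less than
$\kappa_n$, and \emph{large} otherwise. The word ``almost'' means ``outside a
small set''. We record three facts.
\begin{itemize}
\item[(S1)] A union of at most $2^{\kappa_{n-1}}$ small subsets of $\Gamma_n$
is small. In particular, a real function on a subset of $\Gamma_n$ which is not
almost constant takes two different values on large sets.
\item[(S2)] Given finitely many large sets, there is a decreasing sequence of
subsets of their union, with empty intersection, each of which meets each given
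set in a large set.
\item[(S3)] Every free ultrafilter on a set of cardinality at most $\kappa_n$
contains a decreasing sequence with empty intersection.
\end{itemize}
For (S2), pass to disjoint large subsets and split each into countably many
large pieces. Fact (S3) holds because there is no measurable cardinal below
$\beth_\omega$; see \cite[Chapter~10]{je}.

Give each $\Gamma_n$ the discrete topology. Let
$Y\subset\prod_{n\ge1}\Gamma_n^+$ consist of the sequences $y$ such that
\begin{itemize}
\item[(Y1)] at most two coordinates of $y$ equal $\infty$;
\item[(Y2)] if $j<m$, $m\ge4$ and $y_j,y_m\ne\infty$, then $y_j\in A_{y_m}(j)$;
\item[(Y3)] if $y_j\ne\infty$, then $A_{y_m}(j)=\{y_j\}$ for all but finitely
many $m$; if $y_j=\infty$, then each element of $\Gamma_j$ lies in $A_{y_m}(j)$
for only finitely many $m$.
\end{itemize}
Let $B$ be the closure of $Y$ in the product.

\begin{lem}
The space $Y$ is metrizable.
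\end{lem}

\begin{proof}
For $y\in Y$, the sets $\{y'\in Y:y'|J=y|J\}$, where $J$ is a finite set of
indices with $y_j\ne\infty$ for $j\in J$, form a neighborhood base. Indeed, let
$y_j=\infty$ and let $F\subset\Gamma_j$ be finite. By (Y3) there is $m$ with
$A_{y_m}(j)\cap F=\emptyset$, and then $y'_m=y_m$ implies $y'_j\notin F$ by (Y2).

For finite $J$, $m>\max(J\cup\{3\})$ and $c\in\prod_{j\in J}\Gamma_j$, let
$W(J,m,c)$ be the set of $y\in Y$ such that $y|J=c$ and each
$\gamma\in\{y_m,y_{m+1},y_{m+2}\}$ is a label with $A_\gamma(j)=\{c_j\}$ for
$j\in J$. These sets are open, and they form a base by (Y3). Fix $J$ and $m$.
Any $y\in Y$ has $y_k\ne\infty$ for some $k\in\{m,m+1,m+2\}$, and its
neighborhood $\{y':y'_k=y_k\}$ meets $W(J,m,c)$ for at most one $c$. So the
base is $\sigma$-discrete, and Bing's metrization theorem applies.
\end{proof}

Passing repeatedly to plain children extends any node $t$ to a point of $Y$,
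with infinitely many choices at each step. Hence
$\hat t=(t,\infty,\infty,\dots)$ lies in $B$. For a box $A$ let
$\langle A\rangle$ be the closure of the set of all $\hat t$, where the node
$t$ equals or extends a node of $A$.

Let $A$ have level $n$. A box $A'$ of level at least $n$ \emph{refines} $A$ if
$A'(j)\subset A(j)$ for $j\le n$. Let $\LL(A)$ be the set of labels whose type
refines $A$. If $A'$ refines $A$, then $\LL(A')\subset\LL(A)$ and
$\langle A'\rangle\subset\langle A\rangle$. We write $\LL(t)$ for $\LL(\{t\})$.

\begin{lem}\label{desc}
Let $(Q_r)$ be a sequence of boxes, each refining its predecessor, whose levels
tend to infinity. Suppose that for each $j$ the factor $Q_r(j)$ is eventually a
singleton $\{y_j\}$, except for at most two $j$, for which
$\bigcap_rQ_r(j)=\emptyset$ and we put $y_j=\infty$. Suppose also that for each
$r$ we have $y_m\in\LL(Q_r)$ for all but finitely many $m$. Then $y\in Y$, and
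every neighborhood of $y$ in $B$ contains some $\langle Q_r\rangle$.
\end{lem}

\begin{proof}
Condition (Y1) is assumed. Any two coordinates of $y$ other than $\infty$ are
coordinates of one node, which gives (Y2). The last hypothesis gives (Y3). A
basic clopen neighborhood of $y$ prescribes finitely many coordinates
$y_j\ne\infty$ and excludes finitely many values in the exceptional
coordinates. It therefore contains $\langle Q_r\rangle$ from some $r$ on.
\end{proof}

\subsection{The bundle}
The open sets $O_i=\{z\in B:z_i\ne\infty\}$, $i=1,2,3$, cover $Y$. On
$O_1\cap O_2\cap O_3$, and also on nodes, define
$$
w(z)=e_1e_2e_3,\qquad\text{where }z_i=(m_i,e_i)\in\kappa_i\times\{0,1\}.
$$
Let $w_{ijk}$ be alternating in $i,j,k\in\{1,2,3\}$ with $w_{123}=w$. Then
\begin{equation}\label{coc}
w_{jj'k}+w_{j'j''k}+w_{j''jk}=w_{jj'j''}.
\end{equation}
Choose a partition of unity $\rho_1,\rho_2,\rho_3$ on $Y$ with
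$\operatorname{supp}\rho_k\subset O_k\cap Y$. The functions
$\eta_{ij}=\sum_k\rho_kw_{ijk}$ are continuous on $Y\cap O_i\cap O_j$, and
$\eta_{ij}+\eta_{jk}+\eta_{ki}=w_{ijk}$ is integer-valued. Write
$\mathrm e(a)=\exp(2\pi\sqrt{-1}\,a)$. Let $P$ be the principal $S^1$-bundle
over $Y$ with sections $\sigma_i$ over $Y\cap O_i$ such that
$\sigma_i=\mathrm e(\eta_{ij})\sigma_j$.

\emph{For the rest of this section assume that $P$ extends over an open
neighborhood of $Y$.} We can then fix a covering of $Y$ by open subsets $V$ of
$B$, each with an index $j(V)$ and a section $\varphi_V$ of the extended
bundle, such that
\begin{itemize}
\item $V\subset O_{j(V)}$, and $\varphi_V=\mathrm e(v_V)\sigma_{j(V)}$ on
$V\cap Y$, where $v_V$ is continuous and $|v_V|<1/10$;
\item each $\rho_k$ has oscillation less than $1/10$ on $V\cap Y$, and vanishes
there unless $V\subset O_k$.
\end{itemize}
Below, $V,V',V''$ are members of this covering, with indices $j,j',j''$.

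Put $b_{VV'}=v_V-v_{V'}+\eta_{jj'}$ on $V\cap V'\cap Y$, so that
$\varphi_V=\mathrm e(b_{VV'})\varphi_{V'}$ there. Since $w$ is locally
constant, each point of $V\cap V'$ has a neighborhood on whose trace $b_{VV'}$
has oscillation at most $1/2$. On a smaller neighborhood,
$\varphi_V=\mathrm e(\lambda)\varphi_{V'}$ for a continuous $\lambda$ of
oscillation less than $1/2$. The integer-valued function $b_{VV'}-\lambda$ is
then constant. So $b_{VV'}$ extends continuously to $V\cap V'$, and by density
\begin{equation}\label{b}
b_{VV'}+b_{V'V''}+b_{V''V}=w_{jj'j''}\quad\text{on }V\cap V'\cap V''.
\end{equation}

Call a box $A$ \emph{$V$-deep} if $\langle A\rangle\subset V$, and \emph{deep}
if it is $V$-deep for some $V$. A node $t$ is treated as the box $\{t\}$. In
the situation of Lemma~\ref{desc}, some $Q_r$ is deep.

\begin{lem}\label{u}
For $i=1,2,3$ there are real functions $u_V^i$ on the $V$-deep nodes such that
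\begin{itemize}
\item[i)] $u^i_V=u^1_V+w_{ji1}$;
\item[ii)] $u^i_V(t)-u^i_{V'}(t)=b_{VV'}(\hat t)-w_{jj'i}(t)$;
\item[iii)] $u^i_V(t\gamma)=u^i_V(t)$ for all but countably many children
$t\gamma$ of a $V$-deep node $t$.
\end{itemize}
\end{lem}

\begin{proof}
First let $i=1$. By \eqref{coc} and \eqref{b}, the right side of ii) is a
cocycle in $(V,V')$. So at a deep node we may prescribe one of the values
$u^1_V$ freely, and ii) determines the others consistently. For each deep $t$
choose $V_t$ such that $t$ is $V_t$-deep. By induction on the level, prescribe
$u^1_{V_t}(t\gamma)=u^1_{V_t}(t)$ for all children of $t$. At deep nodes
without a deep parent, choose arbitrarily.

The points $\widehat{t\gamma}$, together with $\hat t$, form the one-point
compactification of a discrete set. A continuous real function on such a space
equals its value at infinity outside a countable set. Applying this to
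$b_{VV_t}$ gives iii). For $i=2,3$ take i) as the definition. Then ii) follows
from \eqref{coc}, and iii) persists because $w$ depends only on the first three
coordinates.
\end{proof}

\subsection{Flat functions}
We now carry the functions $u^i_V$ back to boxes which are not deep. This
depends on a real function $\theta$ on the nodes of level at least $4$, to be
chosen in Lemma~\ref{theta}. If $s$ is a real function on a box $A$ of level
$n$, and $\gamma\in\Gamma_{n+1}$ satisfies $A\subset A_\gamma$, define
$s^\gamma$ on the box $A\gamma$ by
$$
s^\gamma(t\gamma)=s(t)+\theta(t\gamma).
$$

\begin{defn}[Flat function]
Let $\LL$ be a set of labels, let $i\in\{1,2,3\}$, and let $A$ be a box of
level $n$ such that $A(i)$ is a singleton. A real function $s$ on $A$ is
\emph{$(i,\LL)$-flat of rank $0$} if $A$ is $V$-deep and $s-u^i_V$ is constant,
for some $V$. For an ordinal $\alpha>0$, it is \emph{$(i,\LL)$-flat of rank
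$\alpha$} if, for a large set of $\gamma\in\LL\cap\Gamma_{n+1}$, the function
$s^\gamma$ is defined and is $(i,\LL)$-flat of some rank less than $\alpha$. We
say \emph{$i$-flat} when $\LL$ is the set of all labels.
\end{defn}

Flatness of a given rank is preserved by adding a constant, by enlarging $\LL$,
and by restricting to a smaller box of the same level. If $A(1)$, $A(2)$ and
$A(3)$ are all singletons, then by Lemma~\ref{u}~i) the index $i$ is
immaterial, and we say $\LL$-flat.

A \emph{germ} is a sequence $A_0\supset A_1\supset\cdots$ of boxes of one level
in which each factor either is a fixed singleton or has empty intersection, the
latter happening for at most two factors.

\begin{lem}\label{germ}
If $(A_k)$ is a germ and $A_0(i)$ is a singleton, then some $A_k$ carries an
$(i,\LL(A_0))$-flat function.
\end{lem}

This holds for any $\theta$. It involves only the values of $\theta$ at nodes
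obtained from $A_0$ by appending one or more labels from $\LL(A_0)$.

\begin{proof}
Let $n$ be the level, and call a germ \emph{bare} if none of its members
carries an $(i,\LL(A_0))$-flat function. Suppose that $(A_k)$ is bare. We claim
that $(A_k\gamma)_{k\ge1}$ is bare for some label $\gamma$ of type $A_1$.
Otherwise each such $\gamma$ gives a number $k$ and a function $s$ on $A_k$
with $s^\gamma$ flat. There are at most $2^{\kappa_n}$ pairs $(k,s)$, so by
(S1) one pair occurs for a large set of $\gamma$. That $s$ is flat, a
contradiction.

Repeating the argument gives labels $\gamma_r$ of type
$A_r\gamma_1\cdots\gamma_{r-1}$ such that
$(A_k\gamma_1\cdots\gamma_r)_{k\ge r}$ is bare. Lemma~\ref{desc} applies to
$Q_r=A_r\gamma_1\cdots\gamma_r$. So some $Q_r$ is $V$-deep, and it carries the
flat function $u^i_V$. This is a contradiction.
\end{proof}

A \emph{line in direction $d$} is a box whose factors other than the $d$-th are
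singletons. We identify it with a subset of $\Gamma_d$. Non-empty sets of
children of a node of level $n$ are lines in direction $n+1$.

\begin{lem}\label{theta}
The function $\theta$ can be chosen so that it vanishes on the children of deep
nodes and the following holds. For each node $t$, of level $n$ say, there are a
large set $E_t$ of plain children and a family $\EE_t\ni E_t$ of at most
$2^{\kappa_n}$ sets of children, such that
\begin{itemize}
\item[i)] $\EE_t$ covers almost all children of $t$;
\item[ii)] for each $E\in\EE_t$, the set $E\cap E_t$ is large and $\theta|E$ is
$\LL(t)$-flat.
\end{itemize}
\end{lem}

\begin{proof}
If $t$ is $V$-deep, put $\theta=0$ on its children. Let $E$ be the set of
children at which $u^1_V$ equals $u^1_V(t)$, and $E_t$ the set of plain ones
among them. By Lemma~\ref{u}~iii) we can take $\EE_t=\{E,E_t\}$.

Now consider the pairs $(t,A)$, where $t$ is not deep and $A$ is a box
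containing $t$. Write $(t',A')\prec(t,A)$ if either
\begin{itemize}
\item $t'=t$ and $A'=\{t\}\ne A$, or
\item $t'$ is obtained from a child of $t$ of type $A$ or $\{t\}$ by appending
zero or more labels from $\LL(t)$, and $A'$ refines $\{t\}$.
\end{itemize}
This relation is well founded. In an infinite descending chain $(t_r,A_r)$ no
two consecutive steps would be of the first kind, so the levels $n_r$ of the
$t_r$ would tend to infinity. In the sequence extending all the $t_r$, every
label after position $n_r+1$ would lie in $\LL(t_r)$. By Lemma~\ref{desc} some
$t_r$ would be deep.

We define $\theta$ on the children of $t$ of type $A$ by recursion along
$\prec$. At the stage $(t,A)$, all values of $\theta$ which enter into
$\LL(t)$-flatness on sets of children of types $A$ and $\{t\}$ are already
defined, so Lemma~\ref{germ} is available for such sets.

If $A=\{t\}$, begin by using (S2) and Lemma~\ref{germ} to choose a large set
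$E_t$ of plain children with an $\LL(t)$-flat function, and let $\theta|E_t$ be
this function. For any $A$, continue as follows. Let $R$ be the set of children
of type $A$ outside $E_t$, and fix a decreasing sequence of large sets
$C_k\subset E_t$ with empty intersection. By (S3), each free ultrafilter on $R$
contains a decreasing sequence $(R_k)$ with empty intersection. By
Lemma~\ref{germ}, some $R_k\cup C_k$ carries an $\LL(t)$-flat function $s$. By
(S1) we may add a constant to $s$ so that $s=\theta$ on a large subset of $C_k$.

The space of free ultrafilters on $R$ is compact, so finitely many of the sets
$R_k$ obtained in this way cover all but finitely many points of $R$. Shrink
them to be disjoint, let $\theta$ equal the corresponding $s$ on each, and put
$\theta=0$ at the remaining points of $R$. The union of each piece with its
large subset of $E_t$ satisfies ii). Let $\EE_t$ consist of $E_t$ and these
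unions, for all $A$. There are at most $2^{\kappa_n}$ boxes $A$, so i) holds.
\end{proof}

Fix such a $\theta$. We shall show that flat functions on a line are
essentially unique, beginning with deep lines.

\begin{lem}\label{deep}
Let $\ell$ be a $V$-deep line in direction $d\ne i$, and let $s$ be $i$-flat on
$\ell$. Then $s-u^i_V$ is almost constant.
\end{lem}

\begin{proof}
We use induction on the rank, and may assume that $\ell$ is infinite. In rank
$0$ we may take $s=u^i_{V'}$, with $\ell$ being $V'$-deep. The closure of
$\{\hat t:t\in\ell\}$ is the one-point compactification of a discrete set and
lies in $V\cap V'\cap O_i$. By Lemma~\ref{u}~ii), $s-u^i_V$ extends
continuously to it, so it is constant outside a countable set.

In positive rank, (S1) and Lemma~\ref{u}~iii) give a label $\gamma$ such that
$s^\gamma$ is flat of lower rank and $u^i_V(t\gamma)=u^i_V(t)$ for all
$t\in\ell$. As $\theta$ vanishes on $\ell\gamma$, we have
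$(s^\gamma-u^i_V)(t\gamma)=(s-u^i_V)(t)$, and the inductive hypothesis applies.
\end{proof}

\begin{lem}\label{mix}
Let $p$ be a function on a set $D$ of children of $t$ such that $p-\theta$ is
not almost constant. Then there is a set $D'$ of children of $t$, each plain or
in $D$, which carries two functions whose difference is not almost constant,
one of them $\LL(t)$-flat and the other either $\LL(t)$-flat or a restriction
of $p$.
\end{lem}

\begin{proof}
By (S1), $p-\theta$ takes two different constant values on large sets
$F,F'\subset D$, and we may assume that $F\subset E$ and $F'\subset E'$ with
$E,E'\in\EE_t$. By (S2) and Lemma~\ref{germ} there is an $\LL(t)$-flat function
$g$ on a set $C\subset F\cup F'\cup E_t$ which meets each of $F$, $F'$,
$E\cap E_t$ and $E'\cap E_t$ in a large set.

Suppose that the conclusion fails. Then $g-\theta$ is almost constant on each
of $C\cap E$, $C\cap E_t$ and $C\cap E'$. The three constants coincide, because
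consecutive sets have large intersection. Also $g-p$ is almost constant on
$C\cap D$. Hence $p-\theta$ has the same value on $F$ as on $F'$, a
contradiction.
\end{proof}

\begin{lem}\label{uniq}
The difference of two $i$-flat functions on a line in direction $d\ne i$ is
almost constant.
\end{lem}

\begin{proof}
A \emph{bad triple} consists of a germ $(\ell_k)$ of lines in a direction other
than $i$ and two $i$-flat functions $s,s'$ on $\ell_0$ whose difference is not
almost constant on any $\ell_k$. By (S1) and (S2), any counterexample to the
lemma restricts to a bad triple. With each of the two functions we record a set
of labels and a rank for which it is flat.

Given a bad triple of level $n$, put $Q_n=\ell_n$. By Lemma~\ref{deep} no
$\ell_k$ is deep. We construct a bad triple of level $n+1$. The recorded ranks
of $s$ and $s'$ are positive, so they are witnessed by large sets
$\Delta,\Delta'\subset\Gamma_{n+1}$ contained in the recorded sets of labels.
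Apply (S2) to $\Delta,\Delta'$ to get a sequence $(D_k)$. By Lemma~\ref{germ}
there are $k\ge n$ and an $(i,\LL(Q_n))$-flat function $p$ on the box
$\ell_k\times D_k$.

\emph{Case 1: for every $t\in\ell_k$, the function $p-\theta$ is almost
constant on $\{t\}\times D_k$.} Denote the constant by $a(t)$. By (S1), for
almost all $\gamma\in D_k$ we have $p=a^\gamma$ on the whole of $\ell_k\gamma$.
At least one of $s-a$ and $s'-a$ is not almost constant on any $\ell_m$ with
$m\ge k$; say it is $s-a$. Choose $\gamma\in\Delta\cap D_k$ with $p=a^\gamma$
on $\ell_k\gamma$. The new triple consists of $(\ell_m\gamma)_{m\ge k}$ and the
restrictions of $s^\gamma$ and $p$. We regard $s^\gamma$ as \emph{inherited}
from $s$; it keeps the same set of labels and has a lower rank.

\emph{Case 2: for some $t\in\ell_k$, the function $p-\theta$ is not almost
constant on $\{t\}\times D_k$.} Lemma~\ref{mix} gives a counterexample on a set
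of children of $t$, and we restrict it to a bad triple. Its direction is $n+1$,
and neither function is inherited.

In both cases the functions which are not inherited are $(i,\LL(Q_n))$-flat,
and we record the set $\LL(Q_n)$ for them. Iterating, we obtain boxes $Q_n$,
none deep, each refining its predecessor. If Case~2 occurs infinitely often,
every factor eventually becomes a singleton. Otherwise the direction is
eventually constant, the factors in that direction have empty intersection, and
all the others become singletons.

Fix $r$. Ranks decrease under inheritance, so the two functions present at
level $r$ are passed on only finitely many times. From then on both recorded
sets of labels lie in $\LL(Q_r)$, and hence so does $\Delta\cup\Delta'$. Each
label in the last factor of $Q_{n+1}$ lies in $\Delta\cup\Delta'$ or has type
$\{t\}$ with $t\in Q_n$. So this factor lies in $\LL(Q_r)$ for all but finitely
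many $n$. By Lemma~\ref{desc} some $Q_n$ is deep, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bundle}]
For $d=1,2,3$ let $\mathfrak B_d$ be the Boolean algebra of subsets of
$\Gamma_d$ which differ by a finite set from a set of the form
$S\times\{0,1\}$. By (S3), each ultrafilter of $\mathfrak B_d$ contains a
singleton or a decreasing sequence with empty intersection.

Consider a plane in $T_3$ obtained by fixing the $i$-th coordinate. By
Lemma~\ref{germ}, for each pair of ultrafilters of the other two algebras, some
rectangle in this plane with sides in these ultrafilters carries an $i$-flat
function. The product of the two Stone spaces is compact, so finitely many such
rectangles cover the plane. Refine them to a finite grid with sides in the two
algebras, and choose an $i$-flat function on each cell. Doing this for all
values of the $i$-th coordinate defines a function $f^i$ on $T_3$.

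Let $\{i,i',d\}=\{1,2,3\}$. If an infinite line $\ell$ in direction $d$ is
$V$-deep, then $j(V)\ne d$, since $\langle\ell\rangle\not\subset O_d$. So
$j(V)\in\{i,i'\}$, and Lemma~\ref{u}~i) gives $u^{i'}_V=u^i_V+w_{ii'1}$. By
induction on the rank, if $s$ is $i$-flat on any infinite line in direction
$d$, then $s+w_{ii'1}$ is $i'$-flat. Put
$$
F_1=f^2+w-f^3,\qquad F_2=f^3-f^1,\qquad F_3=f^1-f^2.
$$
Since $w_{231}=w$ and $w_{311}=w_{121}=0$, Lemma~\ref{uniq} shows that every
full line of $T_3$ in direction $d$ has a finite partition into members of
$\mathfrak B_d$ on each of which $F_d$ is almost constant. On such a line,
therefore, $F_d$ has equal values at $(m,0)$ and $(m,1)$ for all $m\in\kappa_d$
with fewer than $\kappa_d$ exceptions.

By (S1), choose $m_3$ which is exceptional for no line in direction $3$. Next
choose $m_2$ which is exceptional for no line in direction $2$ with third
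coordinate in $\{m_3\}\times\{0,1\}$. Finally choose $m_1$ which is exceptional
for none of the four lines in direction $1$ determined by $m_2$ and $m_3$. On
the cube $\prod_d(\{m_d\}\times\{0,1\})$, each $F_d$ is independent of the
$d$-th coordinate, so its alternating sum over the eight vertices is $0$. But
$F_1+F_2+F_3=w$, whose alternating sum is $\pm1$. This contradiction shows that
$P$ does not extend.
\end{proof}

\section{Lifting theorem}

\begin{thm}\label{main}
Let $G$ be a compact group.
\begin{itemize}
\item[i)] Every $G$-space with hereditarily Lindel\"of orbit space has the
lifting property.
\item[ii)] All metrizable $G$-spaces have the lifting property if and only if
$G$ is profinite. In that case so do all $G$-spaces with hereditarily
paracompact orbit space.
\item[iii)] If $G$ is non-trivial, then there are a $\sigma$-compact $G$-space
and a free $G$-space without the lifting property.
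\end{itemize}
\end{thm}

It remains to construct the examples.

\begin{lem}\label{metr}
If $G$ is not profinite, then some metrizable $G$-space with a single orbit
type does not have the lifting property.
\end{lem}

\begin{proof}
By (F1), $G$ has a Lie quotient of positive dimension. A subgroup which acts
trivially on $X$ acts trivially on every lift, so we may assume that $G$ is a
Lie group with a non-trivial maximal torus $\T$. The finite subgroups of $\T$
form a directed family with dense union. Hence one of them, $H$, has the Lie
algebra of $\T$ as its fixed space in the adjoint representation. The identity
component of the normalizer $N(H)$ centralizes $H$, so it equals $\T$. Thus the
identity component $\Lambda^0$ of $\Lambda=N(H)/H$ is a non-trivial torus. Write
$\Lambda^0=S^1\times\T'$.

The group $\Lambda$ acts freely on $G/H$ from the right. With $B,Y,P$ as in
Theorem~\ref{bundle}, put $X=(G/H)\times_{S^1}P$. Then $X/G=Y$ and
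$X^H=\Lambda\times_{S^1}P$. The space $X$ is locally metrizable, and it is
paracompact as a perfect preimage of $Y$. So it is metrizable.

Suppose that $Z$ is a lift of $X$ over $B$. The compact set $GZ^H$ contains
$X$, so every isotropy group in $Z$ contains a conjugate of $H$. By (F4), all
isotropy groups over some open $U\supset Y$ are conjugate to $H$. Then
$E=(Z_U)^H$ is a free $\Lambda$-space with orbit space $U$, and
$E/\Lambda^0\to U$ is a finite covering. The subbundle $\Lambda^0\times_{S^1}P$
gives a section of this covering over $Y$. The section is locally constant in
local trivializations, so by density it extends over an open $U'\supset Y$. The
preimage in $E$ of the extended section is a principal $\Lambda^0$-bundle over
$U'$. Its quotient by $\T'$ extends $P$, contrary to Theorem~\ref{bundle}.
\end{proof}

The second example is a variation on the Tychonoff plank.

\begin{lem}\label{plank}
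If $G$ is non-trivial, there is a $\sigma$-compact $G$-space $X$ with a fixed
point $o$, such that $G$ acts freely on $X\setminus\{o\}$ and neither $X$ nor
$X\setminus\{o\}$ has the lifting property.
\end{lem}

\begin{proof}
Let $I$ and $J$ be discrete sets of cardinalities $\aleph_0$ and $\aleph_1$.
Put $K=I^+\times J^+$, $D=I\times J$ and $B=(K\setminus D)\cup(D\times\N^+)$,
and let $\pi\colon B\to K$ be the natural projection. Give $B$ the topology
generated by the $\pi$-preimages of open sets and the open subsets of the
sequences $\{d\}\times\N^+$. Then $B$ is compact. The dense subspace
$Y=B\setminus(D\times\{\infty\})$ is the union of the compact sets
$(K\setminus D)\cup(D\times\{n\})$, $n\in\N$.

The open sets $Y_1=Y\cap\pi^{-1}(I\times J^+)$ and
$Y_2=Y\cap\pi^{-1}(I^+\times J)$ cover all of $Y$ except $(\infty,\infty)$, and
meet in the discrete set $D\times\N$. Fix $g\ne1$ in $G$. Let $X_0$ be the
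principal $G$-bundle over $Y_1\cup Y_2$ with sections $\sigma_i$ over $Y_i$
such that $\sigma_2(d,n)=\sigma_1(d,n)$ for even $n$ and
$\sigma_2(d,n)=g\sigma_1(d,n)$ for odd $n$. Let $X=X_0\cup\{o\}$, where $o$ is
a fixed point whose basic neighborhoods are the preimages of the neighborhoods
of $(\infty,\infty)$. Then $X$ is a Hausdorff perfect preimage of $Y$. So it is
regular and $\sigma$-compact, hence Tychonoff.

A lift of $X$ over $B$ is also a lift of $X_0$, so suppose that $Z$ is a lift
of $X_0$ over $B$. Choose an open neighborhood $\Omega$ of $1$ with
$g\notin\Omega\Omega^{-1}$. Since $G\setminus\Omega$ is compact, each
$x\in X_0$ has a closed neighborhood $C(x)$ in $Z$ such that
$hC(x)\cap C(x)\ne\emptyset$ implies $h\in\Omega$. Consider the conditions
$$
\sigma_1(\{(m,\xi)\}\times\N)\subset C(\sigma_1(m,\infty)),\qquad
\sigma_2(\{(m,\xi)\}\times\N)\subset C(\sigma_2(\infty,\xi)).
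$$
For each $m$ the first fails for only finitely many $\xi$, and for each $\xi$
the second fails for only finitely many $m$. Choosing first $\xi$ and then $m$,
we find $d=(m,\xi)$ satisfying both.

Let $z$ and $z'$ be cluster points of $\sigma_1(d,n)$ along the even and the
odd integers. Both lie over $(d,\infty)$, so $z'=hz$ for some $h$, and
$h\in\Omega$ by the first condition. The points $z$ and $gz'=ghz$ are cluster
points of $\sigma_2(d,n)$, so $gh\in\Omega$ by the second. Thus
$g\in\Omega\Omega^{-1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The orbit space of a metrizable $G$-space is a perfect image of it, hence
metrizable and hereditarily paracompact. So Theorem~\ref{exist} gives i) and
the positive statements in ii). Lemma~\ref{metr} completes ii), and
Lemma~\ref{plank} gives iii).
\end{proof}

\section{Applications}

\subsection{Extension of actions}
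In the setting of \cite{ar}, the ambient space in which $X/G$ is embedded is
assumed hereditarily paracompact. For dense embeddings we can say exactly when
this hypothesis may be moved to $X/G$ itself.

\begin{cor}
A compact group $G$ is profinite if and only if the following holds: whenever
$X/G$ is hereditarily paracompact and dense in a Tychonoff space $S$, there is
a $G$-space $Z$ with orbit space $S$ whose part over $X/G$ is $X$.
\end{cor}

\begin{proof}
If $G$ is profinite, take a lift over $\beta S$ and restrict it to $S$. The
converse is Lemma~\ref{metr}.
\end{proof}

\subsection{Extension of principal bundles}
The base of the bundle in Theorem~\ref{bundle} cannot be chosen separable.

\begin{cor}
Let $G$ be a compact Lie group and $Y$ a dense, hereditarily Lindel\"of
subspace of a Tychonoff space $S$. Then every principal $G$-bundle over $Y$
extends over an open neighborhood of $Y$ in $S$.
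\end{cor}

\begin{proof}
By Theorem~\ref{main}~i) the total space has a lift over $\beta S$. By (F4),
the free part of this lift is open and is a principal bundle.
\end{proof}

\end{document}
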